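\documentclass[11pt, twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amstext,hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{exam}[theor]{Example}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{rem}[theor]{Remark}
\newtheorem{fact}[theor]{Fact}

\numberwithin{equation}{section}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\crd}{\mathrm{crd}}
\newcommand{\su}{\mathrm{SU}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\es}{\emptyset}
\newcommand{\meq}{^{\mathrm{eq}}}
\newcommand{\seq}{\equiv^{\mathrm{s}}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mbK}{\mathbf{K}}
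\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ind}{\mathrel{\ooalign{\hidewidth$|$\hidewidth\cr\raisebox{-0.9ex}{$\smile$}\cr}}}

\title[Primitive homogeneous simple structures]
{The SU-rank of primitive homogeneous simple structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\mcM$ be a primitive homogeneous simple structure whose relations have arity at most $k$.
Koponen proved that $\mcM$ has SU-rank 1 if $k = 2$.
We prove, for every $k \geq 2$, that the SU-rank is at most $(2^{k-1}-1)|\Gamma|$.
Here $\Gamma$ is the finite group by which the stabilizer of an element permutes the nonforking strong types,
over that element, of tuples of length $\min(k-2, 2)$. It is trivial if $k = 2$.
Both the constant and the length of the tuples are optimal for every $k$.
In particular, there are ternary primitive homogeneous simple structures of every positive finite SU-rank,
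although only two of those with rank above 1 have trivial $\Gamma$.
We also show that, in any arity, if 3-types are determined by 2-types, then either the SU-rank is 1,
or it is 2 and the $\es$-definable binary relations are those of the infinite rook's graph.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
This article concerns structures which are both homogeneous and simple, with no restriction to binary vocabularies.
The stable ones are described by the theory of Lachlan and others \cite{Lach},
and the binary ones by Koponen \cite{KopPrim, KopBin}.
Much less is known about the rest.
We ask how large the SU-rank of a primitive structure of this kind can be, and what makes it large.

We call a structure {\em homogeneous} if it is countable, its vocabulary is finite and relational,
and all isomorphisms between its finite substructures extend to automorphisms.
It is {\em $k$-ary} if no relation symbol has arity above $k$; {\em binary} and {\em ternary} mean 2-ary and 3-ary.
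It is {\em primitive} if the only $\es$-definable equivalence relations on its universe are equality and the relation with one class.
Simple structures are understood to be infinite.

The main theorem of \cite{KopPrim} says that a binary primitive homogeneous simple structure has SU-rank 1.
The same article gives a ternary example of SU-rank 2.
Ternary structures were studied further in \cite{KopTer, KopPre}, and
Baldwin, Freitag and Mutchnik \cite{BFM} then proved that every homogeneous simple structure is 1-based and has finite SU-rank.
Their theorem is our starting point. It does not say which ranks occur for primitive structures of a given arity.

The answer involves some finite groups.
Let $\mcM$ be primitive, homogeneous and simple, let $a \in M$ and let $n < \omega$.
Let $\Omega_n(a)$ be the finite set of strong types over $a$ of $n$-tuples from $M$ which are independent from $a$.
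We denote by $\Gamma_n(\mcM)$ the permutation group on $\Omega_n(a)$ induced by the automorphisms that fix $a$.
Up to isomorphism it does not depend on $a$.
It is trivial exactly when all nonforking $n$-types over $a$ are strong types. In particular $\Gamma_0(\mcM)$ is always trivial.
Our main result is the following.

\begin{theor}\label{main}
Let $k \geq 2$ and $n = \min(k-2, 2)$, and let $\mcM$ be $k$-ary, primitive, homogeneous and simple.
Then the SU-rank of $\mcM$ is a product $lm$ of positive integers such that $l < 2^{k-1}$ and
$m$ is the index of a subgroup of $\Gamma_n(\mcM)$.
In particular, the SU-rank is at most $(2^{k-1}-1)\,|\Gamma_n(\mcM)|$.
\end{theor}

\noindent
For $k = 2$ we get $l = m = 1$, which is Koponen's theorem.
For $k = 3$ we can say more.
If $\mcM$ has SU-rank $\rho$, then each $a \in M$ has $\rho$ ``coordinates'' of rank 1 in $\mcM\meq$.
The stabilizer of $a$ induces a transitive group on them, which we call the {\em coordinate group} of $\mcM$
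(see Section~\ref{coordinates}).
Let $\mcJ_\rho$ be the structure on the $\rho$-element subsets of $\bbN$ whose $\es$-definable relations are
those invariant under $\Sym(\bbN)$.
We do not distinguish between structures with the same $\es$-definable relations.

\begin{theor}\label{ternary}
Let $\mcM$ be ternary, primitive, homogeneous and simple.
Then $\mcM$ is isomorphic to $\mcJ_2$ or $\mcJ_3$, or else its coordinate group is a quotient of $\Gamma_1(\mcM)$.
So if $\Gamma_1(\mcM)$ is trivial, then $\mcM$ has SU-rank 1 or is isomorphic to $\mcJ_2$ or $\mcJ_3$.
\end{theor}

\noindent
One might now expect that 3 bounds the rank of all ternary primitive homogeneous simple structures.
This is false, even for structures which stay primitive when $\acl_{\mcM\meq}(\es)$ is named.

\begin{theor}\label{examples}
Every finite transitive permutation group is the coordinate group of a ternary primitive homogeneous simple
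structure $\mcM$ with $\acl_{\mcM\meq}(\es) = \dcl_{\mcM\meq}(\es)$.
Hence every positive integer is the SU-rank of such a structure.
\end{theor}

\noindent
Note that $\Gamma_n(\mcM)$ is a quotient of $\Gamma_{n+1}(\mcM)$.
So Theorems~\ref{main} and~\ref{examples}, together with Examples~\ref{Johnson} and~\ref{Hamming}, give the next corollary.
It shows that neither the constant nor the value of $n$ in Theorem~\ref{main} can be lowered.

\begin{cor}\label{spectrum}
Let $k \geq 2$ and $n \geq 0$. The SU-ranks of the $k$-ary primitive homogeneous simple structures $\mcM$
with trivial $\Gamma_n(\mcM)$ are
\begin{itemize}
\item[(i)] exactly $1, \ldots, 2^{k-1}-1$, if $n \geq \min(k-2, 2)$, and
\item[(ii)] all positive integers, if $n < \min(k-2, 2)$.
\end{itemize}
\end{cor}

\noindent
Binarity is the conjunction of two conditions: all types are determined by 3-types, and 3-types are determined by 2-types.
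By Theorem~\ref{examples} the first puts no restriction on the rank.
The second, on its own, almost forces rank 1.
The {\em rook's graph} has vertex set $\bbN^2$, two vertices being adjacent if they agree in exactly one coordinate.

\begin{theor}\label{triples}
Let $\mcM$ be primitive, homogeneous and simple, of any arity.
Suppose that the type of every triple from $M$ is determined by the types of its pairs.
Then either $\mcM$ has SU-rank 1, or $\mcM$ has SU-rank 2 and its $\es$-definable binary relations are,
up to isomorphism, those of the rook's graph.
\end{theor}

\noindent
The closest earlier results that we know of are \cite[Corollaries~5.3 and~5.4]{KopBin},
where the binary arguments are made to yield information about nonbinary structures in terms of their 4-types.
Equivalence relations definable over one element, which underlie $\Gamma_1(\mcM)$,
were studied for ternary structures of SU-rank 1 in \cite{KopTer}.

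The article is organized as follows.
Section~\ref{preliminaries} contains the facts that we use and two families of stable examples.
In Section~\ref{coordinates} the elements of $\mcM$ are represented as finite sets of points of rank 1.
Section~\ref{proof ternary} proves Theorem~\ref{ternary}. Its main step, Proposition~\ref{one element suffices},
combines the independence theorem with a Ramsey argument.
Theorem~\ref{main} is proved in Section~\ref{proof main}.
In Section~\ref{construction} we use nonsplit group extensions to prove Theorem~\ref{examples},
and Section~\ref{variation} proves Theorem~\ref{triples}.
The last two sections need only Sections~\ref{preliminaries} and~\ref{coordinates}.

\section{Preliminaries}\label{preliminaries}

\noindent
We refer to \cite{Hod} for Fra\"{i}ss\'{e} limits and $\omega$-categoricity, and to \cite{Wag} for simple theories.
Structures are written $\mcM, \mcN$ and their universes $M, N$.
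Tuples are finite. Tuples and parameters may come from $\mcM\meq$, where also $\acl$ and $\dcl$ are computed.
We write $\bar{a} \equiv_A \bar{b}$ if $\bar{a}$ and $\bar{b}$ have the same type over $A$,
and $\bar{a} \seq_A \bar{b}$ if they have the same {\em strong type} over $A$, that is, the same type over $\acl(A)$.
An empty $A$ is omitted.

Let $\mcM$ be countable and $\omega$-categorical and let $A$ be finite.
On tuples of fixed sorts, $\seq_A$ is an $A$-definable equivalence relation with finitely many classes.
These classes are the orbits of the pointwise stabilizer of $\acl(A)$ (see \cite[Section~2.2]{KopBin}).
We identify a strong type with its set of realizations, and with the element of $\acl(A)$ that codes this set.
Up to a change of vocabulary, $\mcM$ is $k$-ary and homogeneous if and only if the type of each tuple from $M$
is determined by the types of its subtuples of length at most $k$.

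\begin{fact}\label{one-based}
A homogeneous simple structure is supersimple with finite SU-rank and is 1-based.
It also has trivial dependence: if $\bar{a}$ depends on a set $B$ of imaginaries over $A$,
then $\bar{a}$ depends on some $b \in B$ over $A$.
\end{fact}

\noindent
The first sentence is proved in \cite[Section~6]{BFM}.
The second follows from the first by \cite{PK, HKP, Mac}, as explained in \cite[Section~2]{KopPrim}.

We use the independence theorem in the following form.
It follows by induction from the usual one \cite[Theorem~2.5.20]{Wag},
since Lascar strong types and strong types coincide in $\omega$-categorical simple theories.

\begin{fact}\label{IT}
Let $\mcM$ be $\omega$-categorical and simple and let $A$ be finite.
Suppose that $\bar{e}_1, \ldots, \bar{e}_m$ are independent over $A$, that $\bar{u}_1, \ldots, \bar{u}_m$ have the same
strong type over $A$, and that $\bar{u}_i \ind_A \bar{e}_i$ for all $i$.
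Then there is $\bar{u}$ in $M\meq$ such that $\bar{u} \ind_A \bar{e}_1 \ldots \bar{e}_m$ and
$\bar{u} \seq_{A\bar{e}_i} \bar{u}_i$ for all $i$.
\end{fact}

\begin{exam}\label{Johnson}{\rm
The structure $\mcJ_\rho$ is stable with SU-rank $\rho$, and independence over $\es$ is disjointness.
It is primitive. Indeed, if an invariant equivalence relation relates distinct $a$ and $b$,
then by moving one point of $b \setminus a$ we find two related sets which differ in one point.
Such pairs form one orbit and connect the universe.
The stabilizer of $a$ is $\Sym(a) \times \Sym(\bbN \setminus a)$.
The first factor fixes all sets disjoint from $a$ and the second has no proper subgroup of finite index.
So every $\Gamma_n(\mcJ_\rho)$ is trivial.

For $k \geq 2$, {\em $\mcJ_\rho$ is $k$-ary and homogeneous if and only if $\rho < 2^{k-1}$.}
This is due to Cherlin, Martin and Saracino \cite{CMS} (for finite symmetric groups). We recall the argument, as we will use it.
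The type of a tuple is determined by the sizes of the intersections of its subtuples.
Suppose that for $(a_1, \ldots, a_m)$ and $(b_1, \ldots, b_m)$ these sizes agree for all proper subtuples, while
$|\bigcap a_i| - |\bigcap b_i| = \delta \neq 0$.
For nonempty $S \subseteq \{1, \ldots, m\}$, count the points that lie in exactly those $a_i$ with $i \in S$,
and subtract the corresponding number for the $b_i$.
By inclusion-exclusion the result is $(-1)^{m-|S|}\delta$.
It is positive for $2^{m-2}$ of the sets $S$ containing 1, so $\rho \geq 2^{m-2}$.
Thus $m \leq k$ if $\rho < 2^{k-1}$.

Conversely, let $\rho \geq 2^{k-1}$. For $1 \leq i \leq k+1$, let $a_i$ consist of the subsets of $\{1, \ldots, k+1\}$
of even size that contain $i$, and let $b_i$ consist of those of odd size.
Add the same $\rho - 2^{k-1}$ new points to all $a_i$ and $b_i$.
The bijection $S \mapsto S \triangle \{j\}$ shows that the two tuples have the same type when the $j$th entries are deleted.
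But $|\bigcap a_i| \neq |\bigcap b_i|$.
}\end{exam}

\begin{exam}\label{Hamming}{\rm
Let $\mcM$ have universe $\bbN^d$ and the relations invariant under $\Sym(\bbN)^d \rtimes \bbZ/d\bbZ$,
where $\bbZ/d\bbZ$ rotates the coordinates.
Then $\mcM$ is stable with SU-rank $d$, and it is primitive by the argument of Example~\ref{Johnson}.
The elements independent from $a$ are those that differ from $a$ in every coordinate.
They form one orbit of $\prod_i \Sym(\bbN \setminus \{a_i\})$, a group without proper subgroups of finite index.
Hence $|\Omega_1(a)| = 1$ and $\Gamma_1(\mcM)$ is trivial.

Moreover, $\mcM$ is 4-ary and homogeneous.
Given tuples $(b_1, \ldots, b_m)$ and $(c_1, \ldots, c_m)$ from $M$, let $S_{ij}$ be the set of rotations which take
the set of coordinates where $b_i$ and $b_j$ agree to the set where $c_i$ and $c_j$ agree.
The tuples have the same type if and only if all $S_{ij}$ have a common element.
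If corresponding subtuples of length at most 4 have the same type, then the $S_{ij}$ are pairwise intersecting
cosets of subgroups of $\bbZ/d\bbZ$. By the Chinese remainder theorem they have a common element.
}\end{exam}

\section{Coordinatization by points and lines}\label{coordinates}

\noindent
In this section and in Sections~\ref{proof ternary}, \ref{proof main} and~\ref{variation},
{\bf \em $\mcM$ is primitive, homogeneous and simple with SU-rank $\rho$, and $G = \Aut(\mcM)$.}
Let $G^\circ$ be the pointwise stabilizer of $\acl(\es)$.
As $\seq$ has finitely many classes on $M$, primitivity implies that $G^\circ$ is transitive on $M$.

The next proposition is the primitive case of the coordinatization in \cite{Djo, KopOne}.
For binary structures it appears in \cite[Sections~3 and~4]{KopPrim}.
We include a proof to show that the arity plays no role.

\begin{prop}\label{existence of C}
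There is a $G$-orbit $C \subseteq M\meq$ such that, with $\crd(a) = \acl(a) \cap C$,
\begin{itemize}
\item[(i)] $C$ is an independent set of elements of SU-rank 1, and
\item[(ii)] $\crd$ is injective on $M$ and $|\crd(a)| = \rho$ for all $a \in M$.
\end{itemize}
Such an orbit is unique up to a $\es$-definable bijection, and $G_a$ is transitive on $\crd(a)$.
\end{prop}

\noindent
{\bf Proof.}
We use Fact~\ref{one-based}.
Take $a \in M$ and $B$ with $\su(a/B) = \rho - 1$, and let $D = \acl(a) \cap \acl(B)$.
By 1-basedness $\su(a/D) = \rho - 1$, so there is $c \in D \setminus \acl(\es)$.
From $\rho = \su(a/c) + \su(c)$ we get $\su(c) = 1$.
Replace $c$ by the code of the finite set of its conjugates that are interalgebraic with it, and let $C$ be the orbit of this code.
Distinct elements of $C$ are independent, so~(i) follows from trivial dependence.
The set $\crd(a)$ is finite and nonempty and $C$ is an infinite orbit. So $\crd$ is not constant, and by primitivity it is injective.
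Hence $a$ and $\crd(a)$ are interalgebraic, which gives~(ii).

Let $C'$ be another such orbit. By trivial dependence, each element of $\acl(a) \cap C'$ is interalgebraic with exactly one
element of $\crd(a)$. So interalgebraicity is a bijection between $C'$ and $C$.
Finally, suppose that $G_a$ has an orbit $O \subsetneq \crd(a)$.
The map $ga \mapsto gO$ is $\es$-definable on $M$. It is not constant, and it is not injective because $a \notin \acl(O)$.
This contradicts primitivity.
\hfill $\square$
\\

\noindent
The group induced by $G_a$ on $\crd(a)$ is the {\em coordinate group}.
We call the elements of $C$ {\em points}, identify $a \in M$ with $\crd(a)$ and, following \cite{KopPrim}, call it a {\em line}.
So to fix a line means to preserve it as a set.
Two sets of points are independent over a third if and only if their intersection is included in the third.
In particular, a set of lines is independent if and only if its members are pairwise disjoint.

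The orbits $C_1, \ldots, C_d$ of $G^\circ$ on $C$ will be called {\em classes}.
Since $G^\circ$ is transitive on the lines and $G$ permutes the classes transitively,
there is $s$ such that every line has exactly $s$ points in every class. Thus $\rho = sd$.

\begin{lem}\label{placing}
Let $B \subseteq C$ be finite, let $x_1, \ldots, x_m$ be distinct points, and for each $i$ let $y_i \in C \setminus B$
be in the class of $x_i$.
Then there is $f \in G^\circ$ such that $fx_i \seq_B y_i$, and hence $fx_i \notin B$, for all $i$.
\end{lem}

\noindent
{\bf Proof.}
Let the tuple $\bar{b}$ from $\acl(B)$ list $B$ and all strong types of points over $B$.
Choose $f_i \in G^\circ$ with $f_iy_i = x_i$. Then $f_i\bar{b} \ind x_i$.
Fact~\ref{IT} gives $\bar{b}'$ with $\bar{b}' \seq_{x_i} f_i\bar{b}$ for all $i$.
Take $f \in G^\circ$ with $f\bar{b}' = \bar{b}$.
Then $(fx_i, \bar{b}) \equiv (x_i, \bar{b}') \equiv (y_i, \bar{b})$, so $fx_i \seq_B y_i$.
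\hfill $\square$

\begin{defin}{\rm
(i) A finite set $B \subseteq C$ is {\em neutral} if any two points of $C \setminus B$ in the same class have the same strong type over $B$.\\
(ii) Two tuples of distinct points are {\em similar} if they have the same length and corresponding entries lie in the same class.\\
(iii) For a line $a$, $K_n(a)$ is the group of permutations of $a$ induced by those $g \in G_a$ which act trivially on $\Omega_n(a)$.
}\end{defin}

\begin{lem}\label{covering}
Let $t \geq 1$ and suppose that every union of $t$ pairwise disjoint lines is neutral.
If $\bar{x}x$ and $\bar{y}y$ are similar and $\bar{x}$ has at most $ts$ entries in each class, then $\bar{x}x \seq \bar{y}y$.
In particular, every set with exactly $s$ points in each class is a line.
\end{lem}

\noindent
{\bf Proof.}
By induction on the length we may assume that $\bar{y} = \bar{x}$.
The tuple $\bar{x}$ is similar to a tuple from a union of $t$ disjoint lines.
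So, by the induction hypothesis again, $\bar{x}$ itself lies in such a union $B$.
After replacing $B$ by a conjugate over $\bar{x}$ which is independent from $xy$ over $\bar{x}$, we have $x, y \notin B$.
Then $x \seq_B y$.
\hfill $\square$
\\

\noindent
We have $K_n(ga) = gK_n(a)g^{-1}$ for all $g \in G$.
In particular $K_n(a)$ is normal in the transitive coordinate group, so it either is trivial or has no common fixed point.
Which case holds does not depend on $a$, and we simply say that $K_n$ is trivial or nontrivial.
If $K_n$ is trivial, then the coordinate group is a quotient of $\Gamma_n(\mcM)$, so $\rho$ is the index of a subgroup of $\Gamma_n(\mcM)$.

For a tuple $\bar{b}$ of lines, consider the condition:
\begin{itemize}
\item[$(*)_n$] {\em If $a$ is a line disjoint from all entries of $\bar{b}$, then every $\sigma \in K_n(a)$
is induced by an automorphism that fixes $a$ and $\bar{b}$.}
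\end{itemize}
It holds if $\bar{b}$ has length $n$. For if $g \in G_a$ induces $\sigma$ and $g\bar{b} \seq_a \bar{b}$,
then we can compose $g$ with an automorphism that fixes $\acl(a)$ pointwise and takes $g\bar{b}$ to $\bar{b}$.

\begin{lem}\label{same type}
Suppose that $K_n$ is nontrivial and that $\bar{b}$ satisfies $(*)_n$. Let $B$ be the union of the entries of $\bar{b}$.
Then for every $i$, all points of $C_i \setminus B$ have the same type over $\bar{b}$.
\end{lem}

\noindent
{\bf Proof.}
Fix a line $a$, a point $x \in a \cap C_i$, a permutation $\sigma \in K_n(a)$ with $\sigma x \neq x$,
and a point $z \notin B$ in the class of $\sigma x$.
Let $y \in C_i \setminus B$.
By Lemma~\ref{placing} there is $f \in G^\circ$ such that $fa \cap B = \es$, $fx \seq_B y$ and $f\sigma x \seq_B z$.
As $f\sigma f^{-1} \in K_n(fa)$, condition $(*)_n$ gives $fx \equiv_{\bar{b}} f\sigma x$.
So $y \equiv_{\bar{b}} z$, and $z$ does not depend on $y$.
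\hfill $\square$

\section{Proof of Theorem~\ref{ternary}}\label{proof ternary}

\noindent
In this section we also assume that {\bf \em $\mcM$ is ternary.}
Most of the work goes into the following result.

\begin{prop}\label{one element suffices}
Suppose that $a \in M$ and that $g \in G_a$ acts trivially on $\Omega_1(a)$.
If $a, b_1, \ldots, b_m$ are pairwise disjoint lines, then $(gb_1, \ldots, gb_m) \seq_a (b_1, \ldots, b_m)$.
\end{prop}

\noindent
We first deduce the theorem from it.

\medskip

\noindent
{\bf Proof of Theorem~\ref{ternary}.}
We assume that $K_1$ is nontrivial, so $\rho \geq 2$, and show that $\mcM$ is isomorphic to $\mcJ_2$ or $\mcJ_3$.
By Proposition~\ref{one element suffices} and the argument preceding Lemma~\ref{same type},
every tuple $\bar{b}$ of pairwise disjoint lines satisfies $(*)_1$.

We claim that the union $B$ of such a tuple is neutral.
Let $p$ and $q$ be strong types over $B$ of points in $C_i \setminus B$.
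By Lemma~\ref{placing} there is a line $c$, disjoint from $B$, with $c \cap C_i \subseteq p$.
Take $x \in p \setminus c$ and $y \in q \setminus c$.
Lemma~\ref{same type}, applied to $\bar{b}c$, gives $h \in G$ which fixes $\bar{b}$ and $c$ and maps $x$ to $y$.
Then $hp = q$. But $h$ preserves $C_i$ and therefore $c \cap C_i$, so $hp = p$. This proves the claim.

By Lemma~\ref{covering}, every class-preserving bijection between finite sets of points now extends to an automorphism,
and the lines are exactly the sets with $s$ points in each class.

Suppose that $d \geq 2$. We use the configuration of four lines from \cite[Section~4]{KopPrim}.
Choose lines $a, b, c, e, c', e'$ such that $a \cup b$, $c \cup e$ and $c' \cup e'$ are pairwise disjoint,
each of $a \cap b$ and $c \cap e$ is a single point of $C_1$, and $c' \cap e'$ is a single point of $C_2$.
Class-preserving bijections show that $abc \equiv abc'$ and $abe \equiv abe'$.
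An automorphism taking $C_1$ to $C_2$, followed by a class-preserving bijection, shows that
$ace \equiv ac'e'$, and likewise that $bce \equiv bc'e'$.
As $\mcM$ is ternary, $abce \equiv abc'e'$.
This is impossible, because the two intersection points lie in the same class for the first quadruple and not for the second.

So $d = 1$. Then $M$ consists of all $\rho$-subsets of $C$, and $G$ has the same orbits on tuples as $\Sym(C)$.
Thus $\mcM \cong \mcJ_\rho$, and $\rho \leq 3$ by Example~\ref{Johnson}.
\hfill $\square$
\\

\noindent
It remains to prove Proposition~\ref{one element suffices}.
The first lemma adapts the standard lexicographic product argument for vertex colourings.

\begin{lem}\label{Ramsey}
Let $p$ be a nonalgebraic strong type over $\es$ of imaginary tuples, and let $\bar{z} = (z_1, \ldots, z_m)$ be an
independent tuple of realizations of $p$.
For every $r \geq 1$ there is a finite independent set $Y_r \subseteq p$ such that, for every colouring of $Y_r$
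with $r$ colours, some tuple from $Y_r$ is monochromatic and has the same type as $\bar{z}$.
\end{lem}

\noindent
{\bf Proof.}
Let $Y_1 = \{z_1, \ldots, z_m\}$.
Given $Y_r$, we construct an independent set $Y_{r+1}$ which is a disjoint union of $m$ blocks,
each a $G^\circ$-conjugate of $Y_r$, such that every transversal of the blocks has the same type as $\bar{z}$.
This suffices: in a colouring with $r+1$ colours, either the last colour occurs in every block, or some block uses only $r$ colours.

Begin with the blocks $\{z_1\}, \ldots, \{z_m\}$ and enlarge them one at a time.
Suppose that $\{z\}$ is to be enlarged, and let $\bar{e}$ list the elements of the other blocks.
For each $y \in Y_r$ choose $\bar{e}_y$ with $\bar{e}_y y \seq \bar{e}z$.
By Fact~\ref{IT} there is $\bar{e}' \ind Y_r$ with $\bar{e}'y \seq \bar{e}z$ for all $y \in Y_r$.
Replace $\bar{e}$ by $\bar{e}'$ and $\{z\}$ by $Y_r$.
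The union of the blocks stays independent and the type of the transversals is unchanged.
\hfill $\square$

\begin{lem}\label{twins}
Let $X \subseteq M$ be finite and independent, let $a \in X$ and let $\eta \in \Omega_1(a)$.
There are $w, w' \in \eta$ such that
\begin{itemize}
\item[(i)] $w \ind X$ and $w' \ind Xw$,
\item[(ii)] $w \equiv_X w'$, and
\item[(iii)] all elements of $X$ have the same strong type over $ww'$.
\end{itemize}
\end{lem}

\noindent
{\bf Proof.}
Let $p$ be the strong type of $(a, \eta)$ over $\es$.
Its realizations have the form $(y, \theta)$ with $y \in M$ and $\theta \in \Omega_1(y) \subseteq \acl(y)$.
As $G^\circ$ is transitive on $M$, we can choose $\eta_x$ for $x \in X$ such that $(x, \eta_x) \in p$ and $\eta_a = \eta$.
Let $\bar{z}$ list these pairs.
By $\omega$-categoricity there is $r$ such that at most $r$ strong types over any two elements of $M$ are realized in $M$.
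Let $Y = Y_r$ be given by Lemma~\ref{Ramsey}.

All elements of $M$ have the same strong type, so Fact~\ref{IT} gives $w \ind Y$ such that $w \in \theta$ for all $(y, \theta) \in Y$.
Choose $w' \seq_Y w$ with $w' \ind_Y w$. Then also $w' \in \theta$ for all $(y, \theta) \in Y$.
Colour $(y, \theta)$ by the strong type of $y$ over $ww'$.
Some $h \in G$ maps a monochromatic tuple from $Y$ to $\bar{z}$, and then $hw$ and $hw'$ are as required.
\hfill $\square$
\\

\noindent
{\bf Proof of Proposition~\ref{one element suffices}.}
We use induction on $m$, the case $m = 1$ being the hypothesis.
Let $\bar{u} = (b_1, \ldots, b_{m-1})$ and $v = b_m$.
By the induction hypothesis we may compose $g$ with an automorphism fixing $\acl(a)$ pointwise and assume that $g\bar{u} = \bar{u}$.
With $v' = gv$ we then have
\begin{equation}\label{v and v'}
a\bar{u}v \equiv a\bar{u}v' \quad \text{ and } \quad v \seq_a v'.
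\end{equation}
We must show that $\bar{u}v \seq_a \bar{u}v'$.
Let $w, w'$ be given by Lemma~\ref{twins} for $X = \{a, b_1, \ldots, b_m\}$ and the strong type of $v$ over $a$.

Since $w \seq_a v$ and $w' \seq_a v'$, there are $\bar{u}_1$ and $\bar{u}_2$ with
$\bar{u}_1w \seq_a \bar{u}v$ and $\bar{u}_2w' \seq_a \bar{u}v'$.
We have $\bar{u}_1 \seq_a \bar{u}_2$, $\bar{u}_1 \ind_a w$, $\bar{u}_2 \ind_a w'$ and $w \ind_a w'$.
So Fact~\ref{IT}, over $a$, gives $\bar{u}_0 \ind_a ww'$ such that
\begin{equation}\label{u0}
\bar{u}_0w \seq_a \bar{u}v \quad \text{ and } \quad \bar{u}_0w' \seq_a \bar{u}v'.
\end{equation}
As $\bar{u}_0 \ind a$, we have $\bar{u}_0 \ind aww'$.

By Lemma~\ref{twins}~(iii), for each $x \in X$ there is $\bar{u}_x$ with $\bar{u}_x x \seq_{ww'} \bar{u}_0a$,
and then $\bar{u}_x \ind_{ww'} x$.
By part~(i), $X$ is independent over $ww'$.
So Fact~\ref{IT}, now over $ww'$, gives $\bar{u}^*$ such that
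\begin{equation}\label{u*}
x\bar{u}^*ww' \equiv a\bar{u}_0ww' \quad \text{ for all } x \in X.
\end{equation}
By choosing $\bar{u}_a = \bar{u}_0$ we also get $\bar{u}^* \seq_{aww'} \bar{u}_0$,
so~(\ref{u0}) holds with $\bar{u}^*$ in place of $\bar{u}_0$.

From (\ref{v and v'})--(\ref{u*}) it follows that $x\bar{u}^*w \equiv x\bar{u}^*w'$ for all $x \in X$.
Also $w \equiv_X w'$.
Hence $w$ and $w'$ have the same type over any two elements from $X\bar{u}^*$.
Since $\mcM$ is ternary and homogeneous, $w \equiv_{X\bar{u}^*} w'$.
The set $X$ contains $a$, $\bar{u}$ and $v$, so the condition $\bar{u}^*y \seq_a \bar{u}v$ on $y$ is definable over $X\bar{u}^*$.
It holds for $w$ and therefore for $w'$. Thus $\bar{u}v \seq_a \bar{u}^*w' \seq_a \bar{u}v'$.
\hfill $\square$

\section{Proof of Theorem~\ref{main}}\label{proof main}

\noindent
The case $k = 2$ is \cite[Theorem~1.1]{KopPrim}; Remark~\ref{binary case} gives another proof.
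The case $k = 3$ follows from Theorem~\ref{ternary}.
So we assume that {\bf \em $\mcM$ is $k$-ary, where $k \geq 4$.}
If $K_2$ is trivial we can take $l = 1$ and $m = \rho$.
Hence we also assume that {\bf \em $K_2$ is nontrivial.}
The next two lemmas show that we can then take $l = s$ and $m = d$.

\begin{lem}\label{d is an index}
For every line $a$, the group $K_2(a)$ preserves each $a \cap C_i$.
Consequently $d$ is the index of a subgroup of $\Gamma_2(\mcM)$.
\end{lem}

\noindent
{\bf Proof.}
Take $x \in C_i \setminus a$.
Using nonforking extensions over $x$, choose lines $b$ and $c$, disjoint from $a$, with $b \cap c = \{x\}$.
By $(*)_2$, each $\sigma \in K_2(a)$ is induced by an automorphism that fixes $b$ and $c$.
This automorphism fixes $x$, so it preserves $C_i$.
Hence the transitive action of $G_a$ on the $d$ sets $a \cap C_i$ factors through $\Gamma_2(\mcM)$.
\hfill $\square$

\begin{lem}
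We have $s < 2^{k-1}$.
\end{lem}

\noindent
{\bf Proof.}
Suppose that $s \geq 2^{k-1}$. Then $s \geq 3$ and $s \geq k - 1$.

We first show that the union $B$ of two lines $b$ and $c$ is neutral.
Otherwise there are different strong types $p$ and $q$ over $B$ of points in some $C_i \setminus B$.
By Lemma~\ref{placing} there is a line $a$, disjoint from $B$, such that one point $x$ of $a \cap C_i$ lies in $p$
and the other $s - 1 \geq 2$ points lie in $q$.
Some $\sigma \in K_2(a)$ moves $x$.
By $(*)_2$ and Lemma~\ref{d is an index}, $\sigma$ is induced by an automorphism which preserves both $B$ and $a \cap C_i$.
This automorphism preserves the partition of $a \cap C_i$ given by $\seq_B$.
The only singleton part is $\{x\}$, so $\sigma x = x$, a contradiction.

So Lemma~\ref{covering} applies with $t = 2$.
Let $Z$ be obtained from a line by deleting one point of $C_1$, and consider the lines $Z \cup \{x\}$ with $x \in C_1 \setminus Z$.
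Any $k$ of them contain altogether $s - 1 + k \leq 2s$ points of $C_1$, so all $k$-tuples of distinct such lines have the same type.
As $\mcM$ is $k$-ary, these lines form an indiscernible set.
Any two of them intersect in $Z$.
Therefore every bijection between finite subsets of $C_1 \setminus Z$ of size at least 2 extends to an automorphism
which preserves $Z$. This automorphism also preserves $C_1$, and hence $Z_0 = Z \setminus C_1$.

Since $s \geq 2^{k-1}$, Example~\ref{Johnson} provides $s$-subsets $a_1, \ldots, a_{k+1}$ and $b_1, \ldots, b_{k+1}$ of $C_1 \setminus Z$
such that $|\bigcap a_i| \neq |\bigcap b_i|$ and, for each $j$, some permutation of $C_1 \setminus Z$ takes $a_i$ to $b_i$ for all $i \neq j$.
The tuples of lines $(Z_0 \cup a_i)_{i \leq k+1}$ and $(Z_0 \cup b_i)_{i \leq k+1}$ have different types,
while their corresponding subtuples of length $k$ have the same type.
This contradicts that $\mcM$ is $k$-ary.
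\hfill $\square$
\\

\noindent
This completes the proof of Theorem~\ref{main}.

\section{Ternary structures with a prescribed coordinate group}\label{construction}

\noindent
Here we prove Theorem~\ref{examples}.
{\bf \em Let $H$ be a transitive permutation group of finite degree $\rho$.}
For $\rho = 1$ a pure set will do, so let $\rho \geq 2$.
We will arrange that a single line has all the symmetries in $H$, while two lines together have none.
This rigidity will make the structure ternary.

The first lemma is a finite form of the classical fact that $F/[R,R]$ is torsion-free when $R$ is a normal subgroup of a free group $F$.
Nonsplit extensions are used in a similar way, to control elements of prime order, in \cite{CGJ}.

\begin{lem}\label{extension}
There are a finite group $E$ and a surjective homomorphism $\pi : E \to H$ whose kernel contains all elements of prime order.
\end{lem}

\noindent
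{\bf Proof.}
Write $H = F/R$ with $F$ free of finite rank.
Let $S$ be generated by the commutators and the $|H|$th powers of elements of $R$.
Then $S$ is normal in $F$, and $E = F/S$ is finite because $R$ is finitely generated.
Suppose that $f \in F \setminus R$ and $f^p \in S$, where $p$ is prime.
With $F_0 = \langle f, R \rangle$ we have $F_0/R \cong \bbZ/p\bbZ$, so $p$ divides $|H|$.
As $F_0$ is free, the quotient map lifts to $\psi : F_0 \to \bbZ/p^2\bbZ$.
Now $\psi(R) \subseteq p\bbZ/p^2\bbZ$, so $\psi(S) = 0$. But $\psi(f^p) = p\psi(f) \neq 0$, a contradiction.
\hfill $\square$
\\

\noindent
Fix such $E$ and $\pi$, and let $D \leq E$ be the preimage of a point stabilizer of $H$. Then $D$ has index $\rho$.
We use a vocabulary with a unary function symbol for each element of $D$,
a binary relation symbol $R_e$ for each $e \in E \setminus D$, and a ternary relation symbol $P$.

\begin{defin}\label{the class}{\rm
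Let $\mbK$ be the class of finite structures in which:
\begin{itemize}
\item[(i)] The functions define a free right action of $D$. Its orbits are called {\em fibres}.
\item[(ii)] The relations hold only for tuples whose entries lie in distinct fibres.
\item[(iii)] For all fibres $X, Y, Z$, at most one triple in $X \times Y \times Z$ satisfies $P$.
\item[(iv)] Every union of $\rho + 1$ distinct fibres contains a triple that satisfies $P$.
\end{itemize}
}\end{defin}

\noindent
Substructures are unions of fibres, and $\mbK$ is closed under them.
Let $A, B_1, B_2, B_3$ be disjoint free $D$-sets, possibly empty.
Suppose that we are given members of $\mbK$, agreeing on overlaps, either on the two sets $A \cup B_1$ and $A \cup B_2$,
or on the three sets $A \cup B_i \cup B_j$ with $i < j$.
Take their union. For all distinct fibres $X, Y, Z$ which do not lie together in one of the given structures,
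add one triple from $X \times Y \times Z$ to $P$.
Any $\rho + 1 \geq 3$ fibres either lie in one of the given structures or include such $X, Y, Z$.
So the result belongs to $\mbK$ and extends the given structures.
We refer to the two cases as {\em 2-amalgamation} and {\em 3-amalgamation}.

Thus $\mbK$ has a Fra\"{i}ss\'{e} limit $\mcN$, which is $\omega$-categorical and has elimination of quantifiers
\cite[Theorem~7.4.1]{Hod}.
In models of $Th(\mcN)$, declare $B$ and $B'$ independent over $A$ if every fibre that meets both $B$ and $B'$ also meets $A$.
This relation is invariant, symmetric and transitive and has finite and local character.
By compactness, 2-amalgamation gives the extension property and 3-amalgamation gives the independence theorem.
By the Kim--Pillay theorem \cite{KP}, $\mcN$ is simple and this relation is nonforking.

Let $\mcL$ have universe $E$, with $D$ acting by right multiplication, $R_e = \{(u, ue) : u \in E\}$ and $P$ empty.
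It has $\rho$ fibres, so $\mcL \in \mbK$.
Its automorphisms are the permutations that commute with all right multiplications, that is, the left multiplications.
So $\Aut(\mcL) \cong E$ acts regularly on $L$, and it acts on the fibres as $H$, with kernel $\ker \pi$.

\begin{defin}{\rm
Let $M$ be the set of substructures of $\mcN$ isomorphic to $\mcL$. We call them {\em lines}.
Let $\mcM$ be the structure on $M$ with one ternary relation for each orbit of $\Aut(\mcN)$ on $M^3$.
}\end{defin}

\noindent
Then $\mcM$ is infinite and has a finite vocabulary. It is interpretable in $\mcN$ and hence simple.

\begin{lem}\label{rigid}
If $a$ and $b$ are distinct lines, then the identity is the only automorphism of the substructure $a \cup b$ of $\mcN$
that preserves both $a$ and $b$.
\end{lem}

\noindent
{\bf Proof.}
Otherwise there is such an automorphism $g$ of prime order.
By Lemma~\ref{extension}, applied to the restrictions of $g$ to $a$ and to $b$, $g$ preserves every fibre of $a \cup b$.
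There are more than $\rho$ such fibres, so some triple from $a \cup b$ satisfies $P$.
By Definition~\ref{the class}~(iii), $g$ fixes the entries of this triple.
As $P$ is empty on $a$ and on $b$, the triple has an entry in $a$ and an entry in $b$.
Since $\Aut(\mcL)$ acts regularly, $g$ is the identity on both lines, a contradiction.
\hfill $\square$

\begin{lem}\label{M is homogeneous}
Every isomorphism between finite substructures of $\mcM$ is induced by an automorphism of $\mcN$.
In particular, $\mcM$ is homogeneous.
\end{lem}

\noindent
{\bf Proof.}
Let $f$ be such an isomorphism, with domain $A$.
For each $T \subseteq A$ with $|T| \leq 3$ there is $g_T \in \Aut(\mcN)$ which induces $f$ on $T$. So we may assume that $|A| > 3$.
If $T$ and $T'$ share two lines $a$ and $b$, then $g_T$ and $g_{T'}$ agree on $a \cup b$, by Lemma~\ref{rigid}.
Any two 3-subsets of $A$ containing $a$ are joined by a chain of 3-subsets in which neighbours share $a$ and one more line.
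So the restriction $f_a$ of $g_T$ to $a$ is the same for all 3-subsets $T$ containing $a$.
Any three of the maps $f_a$ are restrictions of one automorphism of $\mcN$.
As the functions of $\mcN$ are unary and its relations at most ternary, $\bigcup_{a \in A} f_a$ is an isomorphism
between finite substructures of $\mcN$. It extends to an automorphism of $\mcN$, which induces $f$.
\hfill $\square$

\begin{lem}\label{M is primitive}
$\mcM$ is primitive and $\acl_{\mcM\meq}(\es) = \dcl_{\mcM\meq}(\es)$.
\end{lem}

\noindent
{\bf Proof.}
Call two tuples of lines disjoint if their unions are.
Let $\sim$ be a $\es$-definable equivalence relation on an orbit of tuples of lines, and suppose that
$\bar{a} \sim \bar{b}$ for some disjoint $\bar{a}$ and $\bar{b}$.
For any disjoint $\bar{c}$ and $\bar{c}'$ in the orbit, 3-amalgamation over $\es$ gives $\bar{e}$ with
$\bar{c}\bar{e} \equiv \bar{c}'\bar{e} \equiv \bar{a}\bar{b}$, so $\bar{c} \sim \bar{c}'$.
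Any two tuples in the orbit are disjoint from a common third one. Hence $\sim$ has only one class.

The orbit contains infinitely many pairwise disjoint tuples, so this applies whenever $\sim$ has finitely many classes.
It follows that $\acl_{\mcM\meq}(\es) = \dcl_{\mcM\meq}(\es)$.

Now let $\sim$ be a $\es$-definable equivalence relation on $M$ other than equality.
As in \cite[Section~5]{KopPrim}, choose distinct $a \sim b$ with $a \cap b$ as small as possible.
It suffices to show that $a \cap b = \es$.
If not, then since $H$ is transitive there is $g \in \Aut(\mcN)$ with $ga = a$ and $g(a \cap b) \neq a \cap b$.
By 2-amalgamation over $a$ we may choose $g$ so that $gb \cap b \subseteq a$.
Then $gb \sim a \sim b$ and $gb \cap b \subsetneq a \cap b$, contradicting the choice of $a$ and $b$.
\hfill $\square$
\\

\noindent
{\bf Proof of Theorem~\ref{examples}.}
It remains to identify the coordinates of $\mcM$.
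By Lemma~\ref{M is homogeneous}, $\Aut(\mcM)$ and $\Aut(\mcN)$ have the same orbits on tuples of lines.
Each fibre is the intersection of two lines, so the set $\Phi$ of fibres can be identified with an orbit in $M\meq$.
A formula in a variable ranging over $\Phi$ that divides over $\es$ in $\mcM\meq$ also divides in $\mcN\meq$, and is therefore algebraic.
So the elements of $\Phi$ have SU-rank 1 in $\mcM\meq$.
No fibre is algebraic over other fibres, so $\Phi$ is independent.
A line is determined by its $\rho$ fibres, and these are the only fibres algebraic over it.
Hence $\mcM$ has SU-rank $\rho$ and $\Phi$ satisfies~(i) and~(ii) of Proposition~\ref{existence of C}.
The stabilizer of a line induces $H$ on its fibres, so $H$ is the coordinate group.
\hfill $\square$

\begin{rem}{\rm
The first paragraph of the proof of Lemma~\ref{M is primitive} also works over a line $a$ whose elements are named.
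So the pointwise stabilizer of $a$ in $\Aut(\mcN)$ acts trivially on $\Omega_1(a)$, and $\Gamma_1(\mcM)$ is a quotient of $E$.
If $H$ is cyclic of order $\rho = 2^j$, then we can take $E$ cyclic of order $2\rho$.
So the inequality $\rho \leq |\Gamma_1(\mcM)|$, which Theorem~\ref{ternary} gives apart from its two exceptions,
is optimal up to a factor 2. We do not know whether equality is possible when $\rho \geq 2$.
}\end{rem}

\section{A variation in which binarity is assumed only for triples}\label{variation}

\noindent
We return to the notation of Section~\ref{coordinates} and prove Theorem~\ref{triples}.
{\bf \em Assume that $\rho \geq 2$ and that the type of every triple from $M$ is determined by the types of its pairs.}

\begin{lem}\label{lines are neutral}
$\Gamma_1(\mcM)$ is trivial and every line is neutral.
\end{lem}

\noindent
{\bf Proof.}
Suppose that $b \equiv_a b'$ and $b \ind a$.
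Choose $c \seq_a b$ with $c \ind ab$, and $c''$ with $b'c'' \equiv bc$.
Fact~\ref{IT}, over $\es$, gives $c'$ with $c' \seq_a c$ and $c' \seq_{b'} c''$.
Corresponding pairs in $abc$ and $ab'c'$ have the same type, so $abc \equiv ab'c'$.
Hence $b' \seq_a c' \seq_a c \seq_a b$, and $\Gamma_1(\mcM)$ is trivial.

So $K_1(a)$ is the whole coordinate group, which is nontrivial.
Let $b$ be a line and let $p$ and $q$ be strong types over $b$ of points in $C_i \setminus b$.
By Lemma~\ref{same type} there is $g \in G_b$ with $gp = q$, and then $gC_i = C_i$.
By Lemma~\ref{placing} there is a line $a$, disjoint from $b$, with $a \cap C_i \subseteq p$. Then $ga \cap C_i \subseteq q$.
But $ga \seq_b a$, so also $ga \cap C_i \subseteq p$. Thus $p = q$.
\hfill $\square$
\\

\noindent
So Lemma~\ref{covering} applies with $t = 1$.
Call two lines {\em adjacent} if they have exactly $\rho - 1$ common points.
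By that lemma, and since $G$ is transitive on the classes, all adjacent pairs have the same type.
The next proof compares ``stars'' with ``triangles'', an idea from \cite{KopOne} and \cite[Section~4]{KopBin}.

\begin{lem}
We have $s = 1$ and $d = 2$.
\end{lem}

\noindent
{\bf Proof.}
Suppose that $s \geq 2$. Let $Z$ be obtained from a line by deleting two points of $C_1$,
and take distinct $x_0, \ldots, x_3 \in C_1 \setminus Z$.
The three lines $Z \cup \{x_0, x_i\}$ with $1 \leq i \leq 3$ are pairwise adjacent,
and so are the three lines $Z \cup \{x_i, x_j\}$ with $1 \leq i < j \leq 3$.
The two triples have intersections of different sizes, a contradiction.

So $s = 1$ and $d = \rho$. Suppose that $d \geq 3$.
For a line $a$ and a point $y \notin a$, let $a[y]$ be the line obtained by substituting $y$ for the point of $a$ in its class.
Take lines $a$ and $c$ whose only common point lies in $C_1$.
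For $i \geq 2$ let $x_i$ be the point of $a$ in $C_i$, and choose $z_i \notin a \cup c$
with the same strong type as $x_i$ over $(a \cup c) \setminus \{x_i\}$.
Then $(a[z_i], c) \equiv (a, c)$, so the triples $(a, a[z_i], c)$ all have the same type.
Hence the stabilizer of $C_1$ is transitive on the other classes, and $G$ is 2-transitive on the classes.

By Ramsey's theorem there are lines $b_1, b_2, b_3$, any two of which differ exactly in $C_1$ and $C_2$,
such that the pairs $(b_i, b_j)$ with $i < j$ have a common type $q$.
Let $i \neq j$. By 2-transitivity, $q$ has a realization of the form $(e[z], e[z'])$,
where $e$ is a line, $z \in C_i \setminus e$ and $z' \in C_j \setminus e$.
So by Lemma~\ref{covering}, for each $y \in C_i \setminus a$ there is $y' \in C_j \setminus a$ such that $(a[y], a[y'])$ realizes $q$.
Choose $y_1 \in C_1 \setminus a$, $y_2 \in C_2 \setminus a$ and $y', y'' \in C_3 \setminus a$ such that
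$(a[y_1], a[y_2])$, $(a[y_1], a[y'])$ and $(a[y_2], a[y''])$ realize $q$.
As $a$ is neutral, Fact~\ref{IT} over $a$ gives $y_3$ with $y_3 \seq_{ay_1} y'$ and $y_3 \seq_{ay_2} y''$.
It follows that $(a[y_1], a[y_2], a[y_3]) \equiv (b_1, b_2, b_3)$.
But the first three lines have $d - 3$ common points and the last three have $d - 2$.
\hfill $\square$
\\

\noindent
Hence $\rho = 2$, the lines are the sets $\{x, y\}$ with $x \in C_1$ and $y \in C_2$, and adjacency makes $M$ a rook's graph.
The following lemma finishes the proof of Theorem~\ref{triples}.

\begin{lem}
All pairs of disjoint lines have the same type.
\end{lem}

\noindent
{\bf Proof.}
Let $a$ be a line and let $q$ and $q'$ be types over $a$ of lines disjoint from $a$.
Below, points named $x$ or $u$ lie in $C_1$ and points named $y$ or $v$ lie in $C_2$.
Let $\{x_1, y_1\}$ realize $q$. Choose $x_2 \neq x_1$ with $x_2 \seq_{ay_1} x_1$,
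and then $y_2 \neq y_1$ with $y_2 \seq_{ax_1x_2} y_1$.
All four lines $\{x_i, y_j\}$ realize $q$. Let $r = \tp(\{x_1, y_1\}, \{x_2, y_2\})$.

Let $e = \{u_1, v_2\}$ realize $q'$.
By Lemma~\ref{covering} and the existence of nonforking extensions, there are $v_1 \neq v_2$ and $u', u'' \neq u_1$ such that
$\{u_1, v_1\}$ and $\{u', v_2\}$ realize $q$ and $(\{u_1, v_1\}, \{u'', v_2\})$ realizes $r$.
We have $u' \seq_e u''$, since $e$ is neutral. Also $a \ind_e v_1$, $u' \ind_e a$ and $u'' \ind_e v_1$.
Fact~\ref{IT} gives $u_2$ with $u_2 \seq_{ea} u'$ and $u_2 \seq_{ev_1} u''$. By comparing pairs we get
\[
\big(a, \{u_1, v_1\}, \{u_2, v_2\}\big) \ \equiv \ \big(a, \{x_1, y_1\}, \{x_2, y_2\}\big).
\]
So every line included in $\{u_1, v_1, u_2, v_2\}$ realizes $q$. One of them is $e$, and hence $q' = q$.
\hfill $\square$

\begin{rem}\label{binary case}{\rm
The second alternative of Theorem~\ref{triples} does occur: the rook's graph is the case $d = 2$ of Example~\ref{Hamming},
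and its isomorphisms between induced subgraphs with three vertices extend to automorphisms.
But it is not homogeneous as a graph.
Two disjoint edges with no edges between them may lie in two rows, or in a row and a column,
and the maximal cliques containing them meet only in the second case.
So if $\mcM$ is binary, then the second alternative is excluded, and we recover \cite[Theorem~1.1]{KopPrim}.
}\end{rem}

\begin{thebibliography}{99}

\bibitem{BFM} J. T. Baldwin, J. Freitag, S. Mutchnik,
Simple homogeneous structures and indiscernible sequence invariants, arXiv:2405.08211.

\bibitem{CGJ} P. J. Cameron, M. Giudici, G. A. Jones, W. M. Kantor, M. H. Klin, D. Maru\v{s}i\v{c}, L. A. Nowitz,
Transitive permutation groups without semiregular subgroups, {\em J. London Math. Soc.} 66 (2002) 325--333.

\bibitem{CMS} G. L. Cherlin, G. A. Martin, D. H. Saracino,
Arities of permutation groups: wreath products and $k$-sets, {\em J. Combin. Theory Ser. A} 74 (1996) 249--286.

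\bibitem{PK} T. de Piro, B. Kim,
The geometry of 1-based minimal types, {\em Trans. Amer. Math. Soc.} 355 (2003) 4241--4263.

\bibitem{Djo} M. Djordjevi\'{c},
Finite satisfiability and $\aleph_0$-categorical structures with trivial dependence, {\em J. Symbolic Logic} 71 (2006) 810--830.

\bibitem{HKP} B. Hart, B. Kim, A. Pillay,
Coordinatisation and canonical bases in simple theories, {\em J. Symbolic Logic} 65 (2000) 293--309.

\bibitem{Hod} W. Hodges, {\em Model Theory}, Cambridge University Press (1993).

\bibitem{KP} B. Kim, A. Pillay, Simple theories, {\em Ann. Pure Appl. Logic} 88 (1997) 149--164.

\bibitem{KopOne} V. Koponen,
Homogeneous 1-based structures and interpretability in random structures, {\em Math. Logic Quart.} 63 (2017) 6--18.

\bibitem{KopPrim} V. Koponen,
Binary primitive homogeneous simple structures, {\em J. Symbolic Logic} 82 (2017), arXiv:1507.07360.

\bibitem{KopBin} V. Koponen,
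Binary simple homogeneous structures, {\em Ann. Pure Appl. Logic} 169 (2018), arXiv:1609.02433.

\bibitem{KopTer} V. Koponen,
On constraints and dividing in ternary homogeneous structures, {\em J. Symbolic Logic} 83 (2018), arXiv:1707.05954.

\bibitem{KopPre} V. Koponen,
Supersimple $\omega$-categorical theories and pregeometries, {\em Ann. Pure Appl. Logic} 170 (2019), arXiv:1801.05748.

\bibitem{Lach} A. H. Lachlan,
Stable finitely homogeneous structures: a survey, in {\em Algebraic Model Theory}, Kluwer (1997) 145--159.

\bibitem{Mac} D. Macpherson,
Interpreting groups in $\omega$-categorical structures, {\em J. Symbolic Logic} 56 (1991) 1317--1324.

\bibitem{Wag} F. O. Wagner, {\em Simple Theories}, Kluwer (2000).

\end{thebibliography}

\end{document}
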